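\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.5in,textheight=9in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
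\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt,topsep=5pt}

\title[Frame measures for arbitrary ratios and weights]{Entropy and frame measures for self-similar measures with arbitrary ratios and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let
\[
 \mu=\sum_{i=0}^{N-1}p_i\,\mu\circ S_i^{-1},\qquad S_i(x)=r_ix+a_i,
\]
be a self-similar measure on $\R$, with random walk entropy $h$ and Lyapunov exponent $\chi$. The ratios may be unequal and of either sign, the weights are arbitrary, and exact overlaps are allowed. We prove that, when $h>\chi$, the measure $\mu$ admits a frame measure if and only if it is comparable to Lebesgue measure on its attractor. In particular, no singular measure in this range has a frame measure. The entropy obstruction was previously known for equal weights and a common linear part. The proof uses a rigidity theorem for the densities of the component measures and an exponential concentration estimate for the composed maps. The inequality $h>\chi$ cannot be relaxed to $h\ge\chi$: for $N\ge3$ and a residual set of real digits, the equal-weight measure with ratio $1/N$ is singular and has a Fourier frame.
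\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a compactly supported Borel probability measure $\nu$ on $\R$ and $f\in L^2(\nu)$, put
\[
 \widehat{f\nu}(\lambda)=\int f(x)\ee^{-2\pi i\lambda x}\,d\nu(x).
\]
Following Dutkay, Han and Weber \cite{DHW}, we call a positive Borel measure $\Gamma$ a \emph{frame measure} for $\nu$, with bounds $0<A\le C<\infty$, if
\begin{equation}\label{eq:frame}
 A\|f\|_{L^2(\nu)}^2\le\int|\widehat{f\nu}(\lambda)|^2\,d\Gamma(\lambda)\le C\|f\|_{L^2(\nu)}^2
 \qquad(f\in L^2(\nu)).
\end{equation}
If $\Gamma$ can be chosen to be counting measure on a countable set, then $\nu$ \emph{admits a Fourier frame}.

We ask which overlaps in a self-similar measure are compatible with \eqref{eq:frame}. Let $N\ge2$ and $D_N=\{0,\ldots,N-1\}$. Fix similarities and weights
\[
 S_i(x)=r_ix+a_i,\qquad 0<|r_i|<1,\qquad p_i>0,\qquad \sum_{i\in D_N}p_i=1 .
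\]
Let $\mu$ be the unique probability measure with
\begin{equation}\label{eq:ifs}
 \mu=\sum_{i\in D_N}p_i(S_i)_\#\mu
\end{equation}
\cite{Hutchinson}. We assume that the attractor $K=\supp\mu$ is not a single point, and we assume nothing else about the system. If $\omega_1,\omega_2,\ldots$ are independent symbols with law $p=(p_i)$, then $\mu$ is the law of
\[
 X=\lim_{n\to\infty}G_n(0),\qquad G_n=S_{\omega_1}\circ\cdots\circ S_{\omega_n}.
\]

Lai \cite{Lai11} showed that an absolutely continuous measure has a Fourier frame exactly when its density is bounded above and away from zero on the set where it is positive. Dutkay and Lai \cite{DL} extended this to frame measures by comparing translates of restrictions of the measure. For measures that may be singular, Wang and Tang \cite[Theorems~1.1 and~1.2]{WT} found an entropy obstruction. If $S_i(x)=\rho(x+d_i)$ with distinct digits and $p_i=1/N$, then $H(\omega_1\mid X)>0$ excludes a frame measure, and this covers every $\rho>1/N$. W.-J. Wang \cite{Wang} proved the corresponding result for homotheties of $\R^d$ and asked whether the equal weights can be dispensed with. Wang and Tang \cite{WT2} then treated an arbitrary common expanding matrix. All three papers require equal weights and a common linear part.

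Without these hypotheses the obstruction is false as stated. In Example~\ref{ex:lebesgue}, a system with no exact overlaps and $H(\omega_1\mid X)>0$ generates Lebesgue measure on $[0,1]$. We show that, once exact overlaps are discounted, measures comparable to Lebesgue measure are the only exceptions. Put
\[
 h=\lim_{n\to\infty}\frac{H(G_n)}n,\qquad
 \chi=-\sum_ip_i\log|r_i|,\qquad
 H_*=\lim_{n\to\infty}\frac{H(G_n\mid X)}n .
\]
These are the \emph{random walk entropy}, the \emph{Lyapunov exponent} and the \emph{conditional entropy rate}. If there is no exact overlap, then $H_*=H(\omega_1\mid X)$. In general $H_*=h-\chi\dim\mu$, so $h>\chi$ implies $H_*>0$. The converse implication follows from the recent dimension formula of \cite{OpenAI}; see Section~\ref{sec:known}.

\begin{theorem}\label{thm:main}
Let $\mu$ be as in \eqref{eq:ifs}, and suppose that $H_*>0$; equivalently, that $h>\chi$. The following conditions are equivalent.
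\begin{enumerate}
\item The measure $\mu$ admits a frame measure.
\item The measure $\mu$ admits a Fourier frame.
\item There is $c>0$ such that $c\,\ind_K\,dx\le\mu\le c^{-1}\ind_K\,dx$.
\end{enumerate}
In particular, if $\mu$ is singular, then it admits no frame measure.
\end{theorem}

The point of the theorem is that absolute continuity is a conclusion. It does not follow from $h>\chi$ alone, as the singular examples of Simon and V\'ag\'o \cite{SV} show.

The first step of the proof needs no entropy assumption. For a word $w=w_1\cdots w_n$, write $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$ and $\mu_w=(S_w)_\#\mu$. For numbers indexed by $D_N$, a word as subscript denotes the product, so that $r_w=r_{w_1}\cdots r_{w_n}$. A \emph{coding} of a point $x$ is a sequence $\omega$ with $X(\omega)=x$.

\begin{theorem}\label{thm:rigidity}
Suppose that $\mu$ admits a frame measure with bounds $A$ and $C$, and put $\kappa=C/A$. There are numbers $\gamma_i\ge p_i$, $i\in D_N$, with the following properties.
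\begin{enumerate}
\item For every word $w$,
\[
 \kappa^{-2}\le\gamma_w\,\frac{d\mu_w}{d\mu}\le\kappa^2\qquad\mu_w\text{-almost everywhere}.
\]
\item If $|r_u|=|r_w|$, then $\gamma_u=\gamma_w$.
\item $H(\omega_1\mid X)=\sum_ip_i\log(\gamma_i/p_i)$.
\item If the fixed point of $S_w$ has only one coding, then $\gamma_w=p_w$.
\end{enumerate}
\end{theorem}

The two theorems give nonexistence criteria that can be read from the system. We call the ratios \emph{commensurable} if all quotients $\log|r_i|/\log|r_j|$ are rational.

\begin{corollary}\label{cor:nonexistence}
The measure $\mu$ admits no frame measure in each of the following cases.
\begin{enumerate}
\item There is no exact overlap, and $p_i<|r_i|$ for every $i$.
\item $H(\omega_1\mid X)>0$, the ratios are positive and commensurable, $p_i=r_i^s$ for some $s$ and all $i$, and $S_i$ fixes $\min K$ for only one $i$.
\item $H(\omega_1\mid X)>0$, $N=2$, and both ratios are positive.
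\end{enumerate}
\end{corollary}

Part~(ii) contains \cite[Theorem~1.1]{WT}. Part~(i) applies to the natural weights $p_i=|r_i|^s$ of any system without exact overlaps whose similarity dimension $s$ exceeds one. The results of \cite{Wang,WT2} on $H(\omega_1\mid X)$ are recovered in Remark~\ref{rem:affine}.

To pass from Theorem~\ref{thm:rigidity} to Theorem~\ref{thm:main}, we count the gaps of $K$. Rigidity forces a definite amount of probability onto the few maps $S_w$ whose images $S_wK$ begin at the end of a gap. The following estimate shows that so few maps cannot carry this probability, unless the gaps are too scarce for $K$ to be a null set.

\begin{theorem}\label{thm:concentration}
For every $0<a<h$ there is $c>0$ such that, for all sufficiently large $n$ and every set $\mathcal S$ of at most $\ee^{an}$ affine maps,
\[
 \PP(G_n\in\mathcal S)\le\ee^{-cn}.
\]
\end{theorem}

This is a standard large deviation bound when there is no exact overlap. In general, subadditivity of $-\log\PP(G_n=g)$ controls only the opposite tail. We prove Theorem~\ref{thm:concentration} with the product formula for the field generated by the parameters.

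We finally consider the threshold $h=\chi$. For equal weights, ratio $1/N$ and commensurable digits, a frame measure exists if and only if $K$ has positive Lebesgue measure \cite[Theorem~1.3]{WT}. For generic real digits the situation is the opposite.

\begin{theorem}\label{thm:critical}
Let $N\ge3$, $p_i=1/N$ and $S_i(x)=(x+d_i)/N$. For all $d$ in a dense $G_\delta$ subset of
\[
 \mathcal P=\{d\in\R^N:0=d_0<d_1=1<d_2<\cdots<d_{N-1}\},
\]
the attractor has Lebesgue measure zero and $\mu$ admits a Fourier frame. For these digits, $h=\chi$ and $\dim\mu=1$.
\end{theorem}

Thus Theorem~\ref{thm:main} fails at $h=\chi$, and commensurability cannot be removed from \cite[Theorem~1.3]{WT}.

Section~\ref{sec:prelim} collects the entropy identities and the results that we quote. Theorem~\ref{thm:rigidity} is proved in Section~\ref{sec:rigidity}, and Theorem~\ref{thm:concentration} in Section~\ref{sec:concentration}. Section~\ref{sec:obstruction} combines them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:nonexistence}. Section~\ref{sec:critical} constructs the frames of Theorem~\ref{thm:critical}. Section~\ref{sec:remaining} gives examples and states what is left open.

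\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $H(p)=-\sum_ip_i\log p_i$. We write $|E|$ for the Lebesgue measure of a set, $|w|$ for the length of a word, and $\dim\mu$ for the Hausdorff dimension of $\mu$. An \emph{exact overlap} is an identity $S_u=S_w$ between distinct words of the same length.

\subsection{Words and component measures}
Let $\Omega=D_N^{\N}$ and $\PP=p^{\N}$, and put $\omega|_n=\omega_1\cdots\omega_n$. Let $X_n$ be the point coded by $\omega_{n+1}\omega_{n+2}\cdots$. Then $X=G_n(X_n)$, and $X_n$ has law $\mu$ and is independent of $\omega|_n$. The translation part of $S_w$ is
\begin{equation}\label{eq:tw}
 t_w=S_w(0)=\sum_{k=1}^{|w|}r_{w_1\cdots w_{k-1}}a_{w_k}.
\end{equation}

A \emph{section} is a finite set $\mathcal W$ of words containing exactly one prefix of each $\omega\in\Omega$. Iterating \eqref{eq:ifs} gives $\mu=\sum_{w\in\mathcal W}p_w\mu_w$. Hence the densities $J_w=d\mu_w/d\mu$ exist. We choose Borel versions with $0\le J_w\le1/p_w$ that vanish off $S_wK$ and depend only on the map $S_w$. For every section,
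\begin{equation}\label{eq:partition}
 \sum_{w\in\mathcal W}p_wJ_w=1\qquad\mu\text{-almost everywhere}.
\end{equation}
Put $j_w=J_w\circ S_w$. Since $J_w>0$ almost everywhere for $\mu_w$, we have $j_w>0$ almost everywhere for $\mu$. The identity $\mu_{uw}=(S_u)_\#(J_w\mu)$ gives $J_{uw}=J_u\cdot(J_w\circ S_u^{-1})$. Composing with $S_{uw}$, and using $\mu_{uw}\ll\mu$, we obtain
\begin{equation}\label{eq:cocycle}
 j_{uw}(y)=j_u(S_wy)\,j_w(y)\qquad\text{for $\mu$-almost every }y.
\end{equation}

\subsection{Conditional entropy}
As in \cite[Lemma~3.1]{WT}, the densities are conditional probabilities: $\PP(\omega|_n=w\mid X)=p_wJ_w(X)$. Adding over the words with $S_w=g$ gives $\PP(G_n=g\mid X)=\PP(G_n=g)J_w(X)$. By \eqref{eq:cocycle}, we also have $J_{\omega|_n}(X)=\prod_{k=1}^nj_{\omega_k}(X_k)$ almost surely. Taking logarithms and expectations yields
\begin{equation}\label{eq:information}
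 \E\log j_{\omega|_n}(X_n)=H(G_n)-H(G_n\mid X)=n\bigl(H(p)-H(\omega_1\mid X)\bigr).
\end{equation}
The sequence $H(G_n)$ is subadditive. Thus the limits $h$ and $H_*$ exist, and $H(G_n)\ge nh$ for all $n$. Without exact overlaps, $h=H(p)$, and \eqref{eq:information} gives $H_*=H(\omega_1\mid X)$.

\subsection{Known results}\label{sec:known}
The first result is a case of \cite[Theorem~2.8]{FH}.

\begin{theorem}[Feng and Hu]\label{thm:FH}
The measure $\mu$ is exact dimensional, and $\chi\dim\mu=H(p)-H(\omega_1\mid X)$.
\end{theorem}

Together with \eqref{eq:information}, this gives
\begin{equation}\label{eq:Hstar}
 H_*=h-\chi\dim\mu .
\end{equation}

\begin{theorem}[\cite{OpenAI}]\label{thm:dimension}
For every finite family of contracting similarities of $\R$ and every positive probability vector, $\dim\mu=\min\{1,h/\chi\}$.
\end{theorem}

Consequently, $H_*=\max\{0,h-\chi\}$. Under the hypothesis $H_*>0$, the proof of Theorem~\ref{thm:main} uses Theorem~\ref{thm:dimension} only in Lemma~\ref{lem:power}, and only for incommensurable ratios.

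The next result is needed in Section~\ref{sec:critical}.

\begin{theorem}[Gr\"ochenig and Haas \cite{GH}]\label{thm:GH}
Let $0=e_0,e_1,\ldots,e_{N-1}$ be a complete residue system modulo $N$ with greatest common divisor one. The attractor of the maps $(x+e_i)/N$ has Lebesgue measure one, and its integer translates tile $\R$.
\end{theorem}

We also use three standard facts. First, $\mu$ is either singular or absolutely continuous, because both parts of its Lebesgue decomposition satisfy \eqref{eq:ifs}. Second, for $s\ge0$, the set of points with $\liminf_{r\to0}\log\mu(B(x,r))/\log r\le s$ has Hausdorff dimension at most $s$ \cite[Proposition~2.3]{Falconer}. Third, by Hoeffding's inequality, an average of $k$ bounded independent and identically distributed variables differs from its mean by a fixed amount with probability exponentially small in $k$.

\section{Rigidity of the component densities}\label{sec:rigidity}

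In this section $\Gamma$ is a frame measure for $\mu$ with bounds $A$ and $C$, and $\kappa=C/A$.

\subsection{Comparison of words}
The first lemma is a form of the comparison principle of Dutkay and Lai \cite{DL}. Integrated versions for words of equal length appear in \cite{WT,Wang}.

\begin{lemma}\label{lem:comparison}
If $|r_u|=|r_w|$, then $j_u\le\kappa j_w$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
For a Borel set $E$, put $g_w=J_w\ind_{S_wE}$. Then $g_w\mu=(S_w)_\#(\mu|_E)$, so
\[
 \|g_w\|_{L^2(\mu)}^2=\int_{S_wE}J_w\,d\mu_w=\int_Ej_w\,d\mu,
 \qquad
 |\widehat{g_w\mu}(\lambda)|=|\widehat{\mu|_E}(r_w\lambda)|.
\]
The function $|\widehat{\mu|_E}|$ is even. Hence $|\widehat{g_u\mu}|=|\widehat{g_w\mu}|$, and \eqref{eq:frame} gives $A\int_Ej_u\,d\mu\le C\int_Ej_w\,d\mu$. This holds for every $E$.
\end{proof}

Rearranging a word does not change its ratio. We use this to show that each $j_u$ is almost constant. Let $\underline j_u$ and $\overline j_u$ be its essential infimum and supremum with respect to $\mu$.

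\begin{lemma}\label{lem:oscillation}
For every word $u$, we have $0<\overline j_u\le\kappa^2\underline j_u<\infty$.
\end{lemma}

\begin{proof}
Let $w'$ be a rearrangement of a word $w$. By \eqref{eq:cocycle} and Lemma~\ref{lem:comparison},
\[
 j_u(S_wy)=\frac{j_{uw}(y)}{j_w(y)}\le\kappa^2\frac{j_{uw'}(y)}{j_{w'}(y)}=\kappa^2j_u(S_{w'}y)
\]
for $\mu$-almost every $y$. Apply this with $w=\omega|_n$ and $y=X_n$. We find that $j_u(X)\le\kappa^2j_u(X\circ\sigma)$ almost surely for every permutation $\sigma$ of finitely many coordinates of $\Omega$. These permutations form a countable group. The function $\inf_\sigma j_u(X\circ\sigma)$ is invariant under this group, so it is almost surely a constant $m$ by the Hewitt--Savage zero-one law \cite{HS}. Thus $m\le j_u(X)\le\kappa^2m$ almost surely. Since $0<j_u(X)\le1/p_u$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

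\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Since $\mu_w\ll\mu$, equation \eqref{eq:cocycle} gives
\begin{equation}\label{eq:almost-mult}
 \underline j_u\,\underline j_w\le\underline j_{uw}\le\overline j_{uw}\le\overline j_u\,\overline j_w .
\end{equation}
By subadditivity, the limit
\[
 \frac1{\gamma(w)}=\lim_{n\to\infty}\bigl(\overline j_{w^n}\bigr)^{1/n}
\]
exists, and it lies in $[\underline j_w,\overline j_w]$. In particular $\gamma(w)\ge p_w$, and Lemma~\ref{lem:oscillation} gives $\kappa^{-2}\le\gamma(w)j_w\le\kappa^2$ almost everywhere.

Lemma~\ref{lem:comparison} shows that $\gamma(w)$ depends only on $|r_w|$. The words $(uw)^n$ and $u^nw^n$ have the same ratio. By \eqref{eq:almost-mult} and the two lemmas, $\overline j_{(uw)^n}$ and $\overline j_{u^n}\overline j_{w^n}$ therefore agree up to a factor bounded independently of $n$. Hence $\gamma(uw)=\gamma(u)\gamma(w)$. With $\gamma_i=\gamma(i)$, this proves (i) and (ii).

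By (i), the left side of \eqref{eq:information} differs from $-n\sum_ip_i\log\gamma_i$ by at most $2\log\kappa$. Dividing by $n$ and letting $n\to\infty$ proves (iii).

Suppose that the fixed point $z$ of $S_w$ has only one coding. Among the words $u$ of length $n|w|$, only $u=w^n$ satisfies $z\in S_uK$. The other sets $S_uK$ miss a neighborhood of $z$, and this neighborhood has positive measure because $z\in K$. On it, \eqref{eq:partition} gives $J_{w^n}=p_w^{-n}$ almost everywhere. Thus $\kappa^{-2}\le(\gamma_w/p_w)^n\le\kappa^2$ for every $n$, which proves (iv).
\end{proof}

We record two consequences. The second one holds at every point of $K$, which will allow us to apply it at the ends of the gaps.

\begin{lemma}\label{lem:mass}
For every word $w$, we have $\mu(S_wK)\ge\kappa^{-2}\gamma_w$. For every $y\in K$ and every section $\mathcal W$,
\begin{equation}\label{eq:cover}
 \sum_{w\in\mathcal W:\ y\in S_wK}\frac{p_w}{\gamma_w}\ge\kappa^{-2}.
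\end{equation}
\end{lemma}

\begin{proof}
On the set $\{J_w>0\}$, the measures $\mu$ and $\mu_w$ have the same null sets. So Theorem~\ref{thm:rigidity}(i) gives $J_w\le\kappa^2/\gamma_w$ $\mu$-almost everywhere. The first assertion follows from $\int_{S_wK}J_w\,d\mu=1$. On a small neighborhood of $y$, only the words with $y\in S_wK$ contribute to \eqref{eq:partition}. This neighborhood has positive measure, and \eqref{eq:cover} follows.
\end{proof}

\begin{remark}\label{rem:affine}
The proof of Theorem~\ref{thm:rigidity} applies without change to affine contractions $S_i(x)=M_ix+a_i$ of $\R^d$ with commuting invertible matrices $M_i$. The condition $|r_u|=|r_w|$ is replaced by $M_u=M_w$. Suppose that all $M_i$ are equal, the $a_i$ are distinct, and $p_i=1/N$. For each $n$, a generic linear functional attains its maximum over the points $t_w$, $|w|=n$, at exactly one word. The corresponding set $S_wK$ has a point lying in no other piece of level $n$. As in the proof of (iv), the common value of the $\gamma_i$ must be $1/N$. Hence $H(\omega_1\mid X)=0$, which is the entropy obstruction of \cite{Wang,WT2}.
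\end{remark}

\section{Concentration of the composed maps}\label{sec:concentration}

No frame measure is assumed in this section. We cut a long word into blocks. We show that the maps of the blocks can be recovered from their composition and a small amount of additional information, outside an exponentially rare set of words. The use of all absolute values of a field in this setting goes back to Garsia's separation lemma \cite{Garsia} and to Brofferio's work on random rational affinities \cite{Brofferio}. Recording the ratio of each block is borrowed from the disintegration by types of \cite{GSSY}.

\subsection{A product formula}
Let $F\subset\R$ be the field generated by the numbers $r_i$ and $a_i$. Product formulas for finitely generated fields are well known; see \cite{Moriwaki}. We give the construction because we need property~(iii).

\begin{lemma}\label{lem:product}
There are a measure space $(V,\mm)$, a subset $V_\infty$ of finite measure, and absolute values $|\cdot|_v$ on $F$, $v\in V$, with the following properties.
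\begin{enumerate}
\item For $v\in V_\infty$, the absolute value comes from an embedding of $F$ in $\C$. For $v\notin V_\infty$, it is ultrametric.
\item For $0\ne x\in F$, the function $v\mapsto\log|x|_v$ is integrable, with integral zero.
\item There are $V_0\subset V_\infty$ with $\mm(V_0)>0$ and constants $0<\rho_0<1<C_0$ such that $|r_i|_v\le\rho_0$ and $|a_i|_v\le C_0$ for all $i$ and all $v\in V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\Q(z)(\xi)$, where $z=(z_1,\ldots,z_e)$ is a transcendence basis. Let $P(z,\cdot)$ be the minimal polynomial of $\xi$ over $\Q(z)$. If $\zeta\in\C^e$ has algebraically independent coordinates, then the embeddings $F\to\C$ sending $z$ to $\zeta$ correspond to the roots of $P(\zeta,\cdot)$. The root $\xi$ is simple, so it extends to a holomorphic root $\xi(\zeta)$ on a neighborhood $U$ of $z$. The images of $r_i$ and $a_i$ under the corresponding embeddings vary continuously. After shrinking $U$, they satisfy the bounds in (iii). Adding a rational vector to the basis $z$ translates $U$, so we may assume that $U$ meets the unit torus $\T^e$. If $e=0$, the torus is a point, and we use the given embedding of $F$.

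Let $V_\infty$ consist of the embeddings lying over points $\zeta\in\T^e$ with algebraically independent coordinates. Give it Haar measure in $\zeta$ and counting measure in the fiber, labeling the roots in a Borel way. The branch $\xi(\zeta)$, $\zeta\in U\cap\T^e$, gives $V_0$.

The logarithm of the modulus of a nonzero polynomial is integrable on $\T^e$. The conjugates of $x$ and $1/x$ are bounded in terms of the coefficients of their minimal polynomials. Hence $\log|x|_v$ is integrable on $V_\infty$, and
\[
 \int_{V_\infty}\log|x|_v\,d\mm=\int_{\T^e}\log|\Nm x|=\log M(\Nm x).
\]
Here $\Nm$ is the norm from $F$ to $\Q(z)$, and $M$ is the Mahler measure.

Let $Q$ run through the irreducible elements of $\Z[z]$ up to sign, including the primes. Then $M(Q)\ge1$, so $x\mapsto M(Q)^{-\ord_Qx}$ is an ultrametric absolute value on $\Q(z)$, possibly trivial. Let $V\setminus V_\infty$ consist of the extensions of the valuations $\ord_Q$ to $F$. Each gives an absolute value in the same way, and we assign to it a mass equal to its local degree. For fixed $x\ne0$, only finitely many of them have $|x|_v\ne1$. By the norm formula for valuations and the multiplicativity of $M$,
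\[
 \int_{V\setminus V_\infty}\log|x|_v\,d\mm=-\sum_Q\ord_Q(\Nm x)\log M(Q)=-\log M(\Nm x).
\]
Adding the two integrals proves (ii).
\end{proof}

\subsection{Recovery of one block}
For a word $w$ containing $n_i(w)$ copies of the symbol $i$, put
\[
 \Delta(w)=\sum_i\bigl|n_i(w)-p_i|w|\bigr|.
\]
Given $\delta>0$ and $L\in\N$, call $w$ \emph{balanced} if $\Delta(w)\le\delta\max\{L,|w|\}$.

\begin{lemma}\label{lem:block}
There is a constant $C_1>0$ such that the following holds for every $0<\delta<1$ and all sufficiently large $L$. Let $u,u'$ be words of length $L$ with $r_u=r_{u'}$, all of whose suffixes are balanced. Let $w,w'$ be words all of whose prefixes are balanced, and which begin with the same $m=\lceil C_1\delta L\rceil$ symbols. If $S_{uw}=S_{u'w'}$, then $S_u=S_{u'}$.
\end{lemma}

\begin{proof}
Comparing translation parts gives two expressions for the same number,
\begin{equation}\label{eq:two-forms}
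 x=t_w-t_{w'}=\frac{t_{u'}}{r_{u'}}-\frac{t_u}{r_u}.
\end{equation}
It suffices to show that $x=0$. Suppose otherwise. Define
\[
 \ell(v)=\sum_ip_i\log|r_i|_v,\qquad
 b(v)=\ind_{V_\infty}(v)+\max_i\bigl|\log|r_i|_v\bigr|+\max_i\log^+|a_i|_v .
\]
The function $b$ is integrable, and $b\ge1$ on $V_\infty$. Every word $y$ satisfies
\begin{equation}\label{eq:drift}
 \bigl|\log|r_y|_v-|y|\,\ell(v)\bigr|\le b(v)\Delta(y).
\end{equation}
We claim that, for large $L$,
\begin{equation}\label{eq:all-places}
 \log|x|_v\le4\delta L\,b(v)\qquad(v\in V).
\end{equation}

Suppose first that $\ell(v)\le-2\delta b(v)$. We use the first expression in \eqref{eq:two-forms} and abbreviate $b=b(v)$. By \eqref{eq:tw} and \eqref{eq:drift}, the term of $t_w$ or $t_{w'}$ belonging to a prefix of length $k$ has absolute value at most
\[
 \exp\bigl(b-2\delta bk+\delta b(L+k)\bigr)=\exp(b+\delta bL-\delta bk).
\]
For $v\notin V_\infty$, this gives $\log|x|_v\le b+\delta bL$. For $v\in V_\infty$, summing the geometric series adds at most $\log(2/(1-\ee^{-\delta}))$. In both cases \eqref{eq:all-places} holds for $L$ large in terms of $\delta$.

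Suppose next that $\ell(v)>-2\delta b(v)$. We use the second expression. It is a sum of $2L$ terms of the form $\pm a_i/r_y$, where $y$ is a suffix of $u$ or $u'$. By \eqref{eq:drift}, each term has absolute value at most $\exp(b+3\delta bL)$. Hence
\[
 \log|x|_v\le b+3\delta bL+\ind_{V_\infty}(v)\log(2L),
\]
and \eqref{eq:all-places} again holds for large $L$.

On $V_0$ there is a better bound. The first $m$ terms of $t_w$ and $t_{w'}$ cancel, so $|x|_v\le2C_0\rho_0^m/(1-\rho_0)$. Using this on $V_0$ and \eqref{eq:all-places} elsewhere, we obtain from the product formula
\[
 0\le4\delta L\int b\,d\mm+\mm(V_0)\Bigl(\log\frac{2C_0}{1-\rho_0}-m\log\frac1{\rho_0}\Bigr).
\]
Choose $C_1$ with $C_1\mm(V_0)\log(1/\rho_0)\ge1+4\int b\,d\mm$. The right side is then at most a constant minus $\delta L$, which is negative for large $L$. This contradiction shows that $x=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:concentration}}

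\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Put $C_2=(C_1+1)\log N+1$, and fix $0<\delta<1$ with $C_1\delta<1/2$ and $(C_2+1)\delta<h-a$. For a word $u$ of length $L$, let $\Theta(u)$ be the maximum of $\Delta(y)/L$ over all subwords $y$ of consecutive symbols of $u$. We have
\[
 \Theta(\omega|_L)\le\frac2L\max_{k\le L}\Delta(\omega|_k)\le4,
\]
so $\E\,\Theta(\omega|_L)\to0$ by the strong law of large numbers. Fix $L$ so large that Lemma~\ref{lem:block} applies, $m\le L$, $\E\,\Theta(\omega|_L)<\delta^2/3$, and
\begin{equation}\label{eq:records}
 2\,N^{\delta L}(L+1)^NN^m\le\ee^{C_2\delta L}.
\end{equation}

Write a word of length $kL$ as $u_1\cdots u_k$ with $|u_l|=L$. Call it \emph{regular} if
\begin{equation}\label{eq:regular}
 \sum_{l=1}^k\Theta(u_l)\le\frac{\delta^2k}3
 \qquad\text{and}\qquad
 \prod_{l=1}^k\PP(G_L=S_{u_l})\le\ee^{-(h-\delta)kL}.
\end{equation}
The blocks of $\omega$ are independent, and $H(G_L)\ge hL$. By Hoeffding's inequality, $\omega|_{kL}$ fails to be regular with probability at most $2\ee^{-c_1k}$ for some $c_1>0$.

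Call an index $l$ \emph{good} if
\[
 \Theta(u_l)+\cdots+\Theta(u_{l'})\le\frac\delta3(l'-l+1)\qquad(l\le l'\le k),
\]
and \emph{bad} otherwise. Proceeding from left to right, we can cover the bad indices by disjoint intervals on each of which the average of $\Theta$ exceeds $\delta/3$. Hence a regular word has at most $\delta k$ bad indices.

If $l$ is good, then every suffix of $u_l$ is balanced. So is every prefix $y$ of $u_{l+1}\cdots u_k$. Indeed, if $y$ meets exactly $n'\ge1$ blocks, then $|y|>(n'-1)L$ and
\[
 \Delta(y)\le\frac{\delta L}3(n'+1)\le\frac\delta3(|y|+2L)\le\delta\max\{L,|y|\}.
\]

The \emph{record} of a regular word consists of the set of bad indices, the blocks at those indices, and the ratio and first $m$ symbols of every block. By \eqref{eq:records}, there are at most $\ee^{C_2\delta kL}$ records.

Let $u_1\cdots u_k$ and $u_1'\cdots u_k'$ be regular words with the same record and the same map. We show by induction that $S_{u_l}=S_{u_l'}$ for every $l$. If this holds for all smaller indices, then cancellation gives $S_{u_l\cdots u_k}=S_{u_l'\cdots u_k'}$. For $l=k$ there is nothing more to prove. If $l$ is bad, then $u_l=u_l'$ by the record. If $l<k$ is good, then Lemma~\ref{lem:block} applies. This completes the induction.

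It follows from \eqref{eq:regular} that the regular words with a given map and a given record have total probability at most $\ee^{-(h-\delta)kL}$. Thus every finite set $\mathcal S'$ of maps satisfies
\[
 \PP(G_{kL}\in\mathcal S')\le2\ee^{-c_1k}+\#\mathcal S'\cdot\ee^{-(h-(C_2+1)\delta)kL}.
\]
Finally, write $n=kL+n_1$ with $0\le n_1<L$. If $G_n\in\mathcal S$, then $G_{kL}$ belongs to $\mathcal S'=\{g\circ S_y^{-1}:g\in\mathcal S,\ |y|=n_1\}$, which has at most $N^L\ee^{an}$ elements. Since $a<h-(C_2+1)\delta$, the theorem follows.
\end{proof}

For a positive probability vector $q$, let $\PP_q$, $\mu^q$, $h(q)$ and $\chi(q)$ denote the objects associated with the same maps and the weights $q$.

\begin{corollary}\label{cor:semicontinuity}
If $0<a<h$, then $h(q)\ge a$ for all $q$ sufficiently close to $p$.
\end{corollary}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:concentration}, and suppose that $q_i\le\ee^{c/2}p_i$ for all $i$. The set $\mathcal S=\{g:\PP_q(G_n=g)\ge\ee^{-an}\}$ has at most $\ee^{an}$ elements. For large $n$,
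\[
 \PP_q(G_n\in\mathcal S)\le\ee^{cn/2}\,\PP(G_n\in\mathcal S)\le\ee^{-cn/2}.
\]
The entropy of $G_n$ under $\PP_q$ is therefore at least $an(1-\ee^{-cn/2})$.
\end{proof}

\section{The entropy obstruction and its consequences}\label{sec:obstruction}

In the first two subsections we assume that $H_*>0$ and that $\mu$ admits a frame measure. Let $\kappa$ and $\gamma_i$ be as in Theorem~\ref{thm:rigidity}, and put $s=\dim\mu$. By \eqref{eq:Hstar}, we have $h>s\chi$. Theorems~\ref{thm:rigidity}(iii) and~\ref{thm:FH} give
\begin{equation}\label{eq:gamma-dim}
 \sum_ip_i\log\gamma_i=s\sum_ip_i\log|r_i| .
\end{equation}

\subsection{Identification of the constants}

\begin{lemma}\label{lem:power}
For every $i$, we have $\gamma_i=|r_i|^s$.
\end{lemma}

\begin{proof}
Suppose first that the ratios are commensurable. Theorem~\ref{thm:rigidity}(ii), applied to powers of single symbols, shows that $\log\gamma_i/\log|r_i|$ does not depend on $i$. Its value is $s$ by \eqref{eq:gamma-dim}.

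In general, Theorem~\ref{thm:dimension} gives $h>\chi$ and $s=1$. By Corollary~\ref{cor:semicontinuity}, we have $h(q)>\chi(q)$ for all $q$ near $p$. For these $q$, Theorem~\ref{thm:dimension} gives $\dim\mu^q=1$.

By Lemma~\ref{lem:mass}, the closed ball with center $X(\omega)$ and radius $|r_{\omega|_n}|\diam K$ has $\mu$-measure at least $\kappa^{-2}\gamma_{\omega|_n}$. The strong law for $\PP_q$ now shows that
\[
 \liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\le\frac{\sum_iq_i\log\gamma_i}{\sum_iq_i\log|r_i|}
 \qquad\text{for $\mu^q$-almost every }x.
\]
If the right side were less than one, then $\mu^q$ would be carried by a set of dimension less than one. Hence
\[
 \sum_iq_i\log\frac{\gamma_i}{|r_i|}\le0
\]
for all $q$ near $p$. By \eqref{eq:gamma-dim}, equality holds at $q=p$. An affine function on the simplex with a local maximum at an interior point is constant. So this function vanishes identically, and $\gamma_i=|r_i|$ for every $i$.
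\end{proof}

For $0<r<1$, let $\mathcal W_r$ be the section formed by the shortest prefixes $w$ with $|r_w|<r$. For $w\in\mathcal W_r$, we have $|r_w|\ge r\min_i|r_i|$. Put $c_0=\kappa^{-2}\min_i|r_i|^s$. Lemmas~\ref{lem:mass} and~\ref{lem:power} give, for every $y\in K$,
\begin{equation}\label{eq:lower}
 \mu\bigl(B(y,r\diam K)\bigr)\ge c_0r^s,
 \qquad
 \sum_{w\in\mathcal W_r:\ y\in S_wK}p_w\ge c_0r^s .
\end{equation}
Since $K$ is infinite, the first inequality implies that $s>0$.

\subsection{Counting the gaps}
A \emph{gap} is a bounded component of $\R\setminus K$. Let $\mathcal N(r)$ be the number of gaps of length at least $r\diam K$.

\begin{lemma}\label{lem:gaps}
There is $0<t<s$ such that $\mathcal N(r)=O(r^{-t})$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of right endpoints of the gaps counted by $\mathcal N(r)$. Put
\[
 \mathcal E=\{w\in\mathcal W_r:S_wK\cap Y\ne\varnothing\},\qquad
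 \mathcal S=\{S_w:w\in\mathcal E\}.
\]
Suppose that $w\in\mathcal W_r$ and $y\in S_wK\cap Y$. The set $S_wK$ is contained in $K$, and its diameter is smaller than the gap to the left of $y$. Hence $y=\min S_wK$. In particular, each $w\in\mathcal E$ corresponds to exactly one $y$. Summing the second inequality in \eqref{eq:lower} over $Y$ gives
\begin{equation}\label{eq:edge-mass}
 c_0r^s\mathcal N(r)\le\sum_{w\in\mathcal E}p_w\le1 .
\end{equation}

Put $T=\log(1/r)$. Words in $\mathcal W_r$ have length $O(T)$, so their ratios take $O(T^N)$ values. The map $S_w$ is determined by $r_w$ and $\min S_wK$. By \eqref{eq:edge-mass},
\[
 \#\mathcal S=O(T^N\ee^{sT}).
\]
Choose $\chi'>\chi$ and $a$ with $s\chi'<a<h$, and put $n_0=\lfloor T/\chi'\rfloor$. If $r$ is small, then $\#\mathcal S\le\ee^{an}$ for all $n>n_0$.

Suppose that $\omega|_n\in\mathcal E$. If $n\le n_0$, then $-\log|r_{\omega|_{n_0}}|>T\ge\chi'n_0$. If $n>n_0$, then $G_n\in\mathcal S$. Hoeffding's inequality and Theorem~\ref{thm:concentration} therefore give
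\[
 \sum_{w\in\mathcal E}p_w
 \le\PP\bigl(-\log|r_{\omega|_{n_0}}|>\chi'n_0\bigr)+\sum_{n>n_0}\ee^{-cn}=O(r^{\varepsilon})
\]
for some $0<\varepsilon<s$. By \eqref{eq:edge-mass}, the lemma holds with $t=s-\varepsilon$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonexistence}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iii), and let $f$ be the density of $\mu$. With $\ell=\diam K$, Parseval's identity on the convex hull of $K$ gives
\[
 \sum_{k\in\Z}|\widehat{g\mu}(k/\ell)|^2=\ell\int|g|^2f\,d\mu\qquad(g\in L^2(\mu)).
\]
This proves (ii), and (ii) implies (i).

Assume (i). We first show that $|K|>0$, by the classical relation between gaps and dimension \cite{BT}. The $r$-neighborhood of $K$ has measure
\[
 |K|+2r+\sum_{\text{gaps }I}\min\{|I|,2r\}
 =|K|+2r+\int_0^{2r}\mathcal N(\tau/\diam K)\,d\tau .
\]
By Lemma~\ref{lem:gaps}, and since $t<s\le1$, this equals $|K|+O(r^{1-t})$. If $|K|=0$, then $K$ can be covered by $O(r^{-t})$ intervals of length $r$. This gives $\dim\mu\le t<s$, a contradiction.

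Since $s\le1$, the first inequality in \eqref{eq:lower} and Lebesgue's differentiation theorem show that the absolutely continuous part of $\mu$ has density at least $c_0/(2\diam K)$ almost everywhere on $K$. As $|K|>0$, this part is nonzero. Hence $\mu=f\,dx$ with $f$ bounded below on $K$. In particular, $s=1$ and $\gamma_w=|r_w|$.

It remains to bound $f$ from above. The Lebesgue density of $\mu_w$ is $|r_w|^{-1}f\circ S_w^{-1}$. So Theorem~\ref{thm:rigidity}(i) gives $f(y)\le\kappa^2f(S_wy)$ for almost every $y\in K$. Choose a Lebesgue point $x\in K$ of $f$ and a coding $\omega$ of $x$. The set $S_{\omega|_n}K$ lies within distance $|r_{\omega|_n}|\diam K$ of $x$. Therefore
\[
 \int_K|f(S_{\omega|_n}y)-f(x)|\,dy\longrightarrow0 .
\]
It follows that $f\le\kappa^2f(x)$ almost everywhere on $K$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonexistence}]
In each case, suppose that a frame measure exists.

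(i) We have $h=H(p)>\chi$. The preceding proof gives $\gamma_i=|r_i|>p_i$ for all $i$. By Theorem~\ref{thm:rigidity}(iv), it suffices to find a word whose fixed point has only one coding.

Consider the directed graph with vertices $\min K$ and $\max K$ that has an edge labeled $i$ from $z$ to $z'$ whenever $S_i(z')=z$. If a vertex $z$ lies in $S_iK$, then it is an extreme point of $S_iK$, so $S_i^{-1}(z)$ is again a vertex. Thus the codings of $z$ are exactly the labels of the infinite paths from $z$. Choose a vertex $z$ such that every path from $z$ can be continued to return to $z$. Then $z$ is fixed by some $S_w$. If $z$ had two codings, there would be two closed paths at $z$ with labels $u$ and $u'$, neither a prefix of the other. The maps $S_u$ and $S_{u'}$ both fix $z$, so they commute. Since $uu'\ne u'u$, this is an exact overlap. Hence $z$ has only one coding.

(ii) The ratios are positive, so $\min K\in S_jK$ only if $S_j$ fixes $\min K$. Thus $\min K$ has only the coding $iii\cdots$, and $\gamma_i=p_i=r_i^s$. Commensurability and Theorem~\ref{thm:rigidity}(ii) give $\gamma_j=r_j^s=p_j$ for all $j$. By Theorem~\ref{thm:rigidity}(iii), we have $H(\omega_1\mid X)=0$, contrary to the hypothesis.

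(iii) The fixed points of $S_0$ and $S_1$ are the two extreme points of $K$. As in (ii), each has only one coding. Hence $\gamma_0=p_0$ and $\gamma_1=p_1$, and again $H(\omega_1\mid X)=0$.
\end{proof}

\section{Singular measures with frames at the critical contraction}\label{sec:critical}

In this section $N\ge3$ and $\PP$ is the uniform product measure. For $d\in\R^N$, put
\[
 X^d=\sum_{j\ge1}N^{-j}d_{\omega_j},\qquad \phi^d_\lambda=\ee^{2\pi i\lambda X^d}\in L^2(\PP),
\]
and let $K_d$ be the range of $X^d$. The unit vector $\phi^d_\lambda$ depends continuously on $(d,\lambda)$. We construct the frame in the fixed space $L^2(\PP)$, using rational digit sets that approximate $d$ and generate tiles. Category arguments based on special parameters were used in \cite{NPS,SV} to produce singular measures. Frames were built scale by scale for Moran measures in \cite{LaiWang}.

\subsection{Approximation by tiles}
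Let $e=(e_i)$ be as in Theorem~\ref{thm:GH}. The $N$ first-level pieces of $K_e$ have measure $1/N$, so they are disjoint up to null sets. Thus $X^e$ is uniformly distributed on $K_e$ and determines $\omega$ almost surely. Since $K_e$ tiles by $\Z$, the family $\{\phi^e_l\}_{l\in\Z}$ is an orthonormal basis of $L^2(\PP)$. For the digits $(0,1,\ldots,N-1)$, we denote this basis by $\{\psi_m\}_{m\in\Z}$.

Call $d\in\mathcal P$ \emph{$k$-admissible} if $d=e/e_1$, where $e\in\Z^N$ has greatest common divisor one, $e_0=0$, $e_1>0$, and $e_i\equiv i\pmod{N^k}$ for all $i$. In this case $|K_d|=1/e_1$.

\begin{lemma}\label{lem:admissible}
For every $k\ge1$, each point of $\mathcal P$ is a limit of $k$-admissible points with $e_1\to\infty$.
\end{lemma}

\begin{proof}
Given $d$, let $e_1\equiv1\pmod{N^k}$ be a large prime. For $i\ge2$, choose $e_i\equiv i\pmod{N^k}$ within $2N^k$ of $e_1d_i$. There are at least two consecutive choices for $e_2$, and $e_1$ divides at most one of them. We may therefore arrange that $\gcd(e_1,e_2)=1$. As $e_1\to\infty$, we have $e/e_1\to d$.
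\end{proof}

Let $P_n$ be the orthogonal projection of $L^2(\PP)$ onto the functions of $\omega|_n$. For a unit vector $g$, let $\Pi(g)$ be the orthogonal projection onto $\C g$. Note that $\|\Pi(g)-\Pi(g')\|\le2\|g-g'\|$.

For $m\in\Z$, $n\ge1$ and $\varepsilon>0$, let $U(m,n,\varepsilon)$ be the set of $d\in\mathcal P$ with the following property. There are a finite set $\Lambda\subset\R$, an integer $n'>n$, and an operator $E$ such that
\begin{equation}\label{eq:packet}
 0\le E\le P_{n'}-P_n,\qquad
 \Bigl\|\sum_{\lambda\in\Lambda}\Pi(\phi^d_\lambda)-\Pi(\psi_m)-E\Bigr\|<\varepsilon .
\end{equation}

\begin{lemma}\label{lem:packet}
The set $U(m,n,\varepsilon)$ is open and dense in $\mathcal P$.
\end{lemma}

\begin{proof}
Openness follows from the continuity of $\phi^d_\lambda$. Put $\eta=\varepsilon/10$, and choose $k\ge n$ so large that
\[
 \psi=\exp\Bigl(2\pi im\sum_{j=1}^kN^{-j}\omega_j\Bigr)
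\]
satisfies $\|\psi-\psi_m\|<\eta$. By Lemma~\ref{lem:admissible}, it suffices to show that every $k$-admissible point $d=e/e_1$ belongs to $U(m,n,\varepsilon)$.

Let $l=m+N^kl'$ with $l'\in\Z$. Then $le_i\equiv mi\pmod{N^k}$ for every symbol $i$. Splitting $X^e$ after $k$ terms gives
\[
 \phi^d_{e_1l}=\phi^e_l=\psi\cdot\exp\bigl(2\pi\sqrt{-1}\,(mN^{-k}+l')X^e_k\bigr),
\]
where $X_k^e$ is the point coded by $\omega_{k+1}\omega_{k+2}\cdots$. As $l'$ runs through $\Z$, these vectors form an orthonormal basis of
\[
 \mathcal M=\{\psi g:g\in L^2(\PP)\text{ depends only on }\omega_{k+1},\omega_{k+2},\ldots\}.
\]
Since $\psi\in\mathcal M$, finitely many of them span a space $\mathcal M_0$ containing a unit vector $\psi'$ with $\|\psi'-\psi\|<\eta$. Let $\Lambda$ be the set of their frequencies $e_1l$. Then
\[
 \sum_{\lambda\in\Lambda}\Pi(\phi^d_\lambda)=\Pi(\psi')+E',
\]
where $E'$ is the orthogonal projection onto $\mathcal M_0\ominus\C\psi'$.

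For $g\in\mathcal M$, we have $P_kg=\langle g,\psi\rangle\psi$. If also $g\perp\psi'$, then $\|P_kg\|\le\eta\|g\|$. Hence $\|P_kE'\|\le\eta$. Since $E'$ has finite rank, there is $n'>k$ with $\|(I-P_{n'})E'\|\le\eta$. Put $R=P_{n'}-P_k$ and $E=RE'R$. Then $0\le E\le P_{n'}-P_n$ and
\[
 \|E'-E\|\le\|(I-R)E'\|+\|E'(I-R)\|\le4\eta .
\]
Finally, $\|\Pi(\psi')-\Pi(\psi_m)\|\le4\eta$. This proves \eqref{eq:packet}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The compact set $K_d$ depends continuously on $d$, so $d\mapsto|K_d|$ is upper semicontinuous. By Lemma~\ref{lem:admissible}, the set $\{d:|K_d|<1/k\}$ is open and dense for each $k$. By Lemma~\ref{lem:packet} and Baire's theorem,
\[
 \mathcal P_0=\{d:|K_d|=0\}\cap\bigcap_{m\in\Z,\ n,k\ge1}U(m,n,2^{-k})
\]
is a dense $G_\delta$ subset of $\mathcal P$.

Fix $d\in\mathcal P_0$, and enumerate $\Z$ as $m_1,m_2,\ldots$. Put $n_1=1$. Given $n_k$, choose $\Lambda_k$, $n_{k+1}>n_k$ and $E_k$ satisfying \eqref{eq:packet} with $m=m_k$, $n=n_k$, $n'=n_{k+1}$ and $\varepsilon=2^{-k-1}$. The inequality in \eqref{eq:packet} is strict, so we may move the points of $\Lambda_k$ slightly and assume that the sets $\Lambda_k$ are pairwise disjoint. Let $\Lambda$ be their union.

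We have $\sum_k\Pi(\psi_{m_k})=I$ and $0\le\sum_kE_k\le I$, and the errors add up to at most $1/2$. Therefore
\[
 \frac12\|g\|^2\le\sum_{\lambda\in\Lambda}|\langle g,\phi^d_\lambda\rangle|^2\le\frac52\|g\|^2
 \qquad(g\in L^2(\PP)).
\]
Taking $g=f(X^d)$ shows that $\Lambda$ gives a Fourier frame for $\mu$.

The vectors $\phi^d_\lambda$ are functions of $X^d$ and are complete in $L^2(\PP)$. Hence $H(\omega_1\mid X^d)=0$, and Theorem~\ref{thm:FH} gives $\dim\mu=1$. By \eqref{eq:Hstar}, we have $\chi\le h\le\log N=\chi$.
\end{proof}

\section{Examples and remaining parameters}\label{sec:remaining}

\subsection{Supercritical and critical examples}
The first example shows that condition (iii) of Theorem~\ref{thm:main} can occur, even without exact overlaps. An absolutely continuous inhomogeneous self-similar measure that has a Fourier frame but no orthonormal basis of exponentials was given by Feng and Yi \cite[Section~9]{FY}.

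\begin{example}\label{ex:lebesgue}
Let $0<z<1/4$ be transcendental, and put
\[
 S_i(x)=\frac{x+i}4\quad(0\le i\le3),\qquad
 S_4(x)=\frac14+\Bigl(\frac14+z\Bigr)x,\qquad
 S_5(x)=\frac12+z+\Bigl(\frac14-z\Bigr)x .
\]
Take $p_0=p_3=1/4$ and $p_i=r_i/2$ for the other four symbols. The pairs $S_1,S_2$ and $S_4,S_5$ give two partitions of $[1/4,3/4]$. Hence $\mu$ is Lebesgue measure on $[0,1]$.

There is no exact overlap. Otherwise, after canceling a common prefix, we would have $S_u=S_w$ for words of equal length with different first symbols. This is a polynomial identity in $z$, so it holds for all real $z$. Setting $z=0$ shows that the first symbols are $1$ and $4$, or $2$ and $5$.

In the first case, say $u=1u'$, set $z=-1/4$. Then $S_4\equiv1/4$, so $S_{u'}\equiv0$. This is impossible, since for this value of $z$ all six maps send $(0,1]$ into itself. In the second case, say $u=2u'$, set $z=1/4$. Then $S_5\equiv3/4$, so $S_{u'}\equiv1$. This is impossible, since all six maps now send $[0,1)$ into itself.

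It follows that $H_*=H(\omega_1\mid X)=H(p)-\chi=\frac12\log2>0$.
\end{example}

\begin{example}\label{ex:weights}
Let $S_0(x)=r_0x$ and $S_1(x)=r_1x+1$ with $0<r_0,r_1<1$. If $H(p)>\chi$, then $H(\omega_1\mid X)>0$ by Theorem~\ref{thm:FH}. By Corollary~\ref{cor:nonexistence}(iii), no such biased or asymmetric Bernoulli convolution admits a frame measure.

Next let $S_i(x)=\rho(x+d_i)$ with $0<\rho<1$ and $d_0<\cdots<d_{N-1}$, and allow arbitrary weights. If a frame measure exists, then all $\gamma_i$ are equal, and both extreme points of $K$ have only one coding. Theorems~\ref{thm:rigidity} and~\ref{thm:FH} give
\[
 p_0=p_{N-1}=\max_ip_i\ge\rho,\qquad \dim\mu=\frac{\log p_0}{\log\rho}.
\]
If also $h>\chi$, then $p_0=\rho$ and $\mu$ is comparable to Lebesgue measure on $K$.
\end{example}

\begin{example}\label{ex:gasket}
Take ratio $1/3$, equal weights, and digits $\{0,1,\alpha\}$ with $\alpha>1$. By Kenyon's theorem \cite{Kenyon}, we have $|K|>0$ exactly when $\alpha$ is a fraction $u/v$ in lowest terms with $3\mid u+v$. For the other rational $\alpha$, there is no frame measure by \cite[Theorem~1.3]{WT}. Theorem~\ref{thm:critical} gives a Fourier frame for a residual set of irrational $\alpha$. Thus the singular members of this family with a frame, and those without one, both form dense sets of parameters.
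\end{example}

\subsection{Remaining parameters}
The table summarizes the conclusions for a general self-similar measure on the line.
\begin{center}
\small
\begin{tabularx}{\textwidth}{@{}p{0.14\textwidth}X@{}}
\toprule
Range & Frame measures\\
\midrule
$h>\chi$ & One exists if and only if $\mu$ is comparable to Lebesgue measure on $K$, by Theorem~\ref{thm:main}.\\[4pt]
$h=\chi$ & Singular measures can have Fourier frames, by Theorem~\ref{thm:critical}. No classification is given here.\\[4pt]
$h<\chi$ & Theorem~\ref{thm:rigidity} gives necessary conditions. No classification is given here.\\
\bottomrule
\end{tabularx}
\end{center}

The conditions of Theorem~\ref{thm:rigidity} are not sufficient when $h<\chi$. They hold for the middle-third Cantor measure, which has no Fourier frame \cite{PLT} and no frame measure \cite{FW}. In this range, existence depends on the arithmetic of the parameters.

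Two specific questions remain. The construction in Section~\ref{sec:critical} requires very rapid rational approximation, so it does not decide the digits $\{0,1,\sqrt2\}$ of \cite[Section~5]{WT}. We also do not know whether condition (iii) of Theorem~\ref{thm:main} can hold with $h>\chi$ when all ratios are equal and positive.

\end{document}
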